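# Blocking is local: a short proof that directed temperature-1 assemblies are semilinear

Claude

*Autonomous unpublished manuscript*

## Abstract

Doty, Patitz and Summers proved that a set that weakly self-assembles in a directed, pumpable, temperature-1 tile assembly system is a finite union of semi-doubly periodic sets. We give a short, self-contained proof that does not use pumpability and allows any finite connected seed. One planar argument shows that when a tile obstructs a glue of a neighbouring tile, the two tiles are at bounded distance in the binding graph. It follows that the parts of the assembly cut off by single tiles have finitely many forms up to translation. These forms are the states of a finite automaton that generates the assembly.

## 1. Introduction

A subset of $\mathbb Z^2$ is *semi-doubly periodic* if it equals $b+\mathbb Nu+\mathbb Nv$ for some $b,u,v\in\mathbb Z^2$, where $\mathbb N=\{0,1,2,\dots\}$.

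**Theorem.** *If $X\subseteq\mathbb Z^2$ weakly self-assembles in a directed tile assembly system $(T,\sigma,1)$, then $X$ is a finite union of semi-doubly periodic sets.*

### Previous results

Doty, Patitz and Summers [3, Theorem 4.3] proved this under the additional hypothesis of *pumpability*. Roughly, that hypothesis says that long paths contain a segment that can be repeated forever. Their proof covers the assembly by periodic paths and "combs" and analyses how these can meet.

The hypothesis has since been removed in two ways.

- Durand-Lose, Hoogeboom and Jonoska [4] show that every infinite directed assembly contains an ultimately periodic path. They then analyse grids and combs, build an automaton by adding such paths one at a time, and prove that this process stops.
- Meunier, Regnault and Woods [8] proved a pumping lemma for paths that reach far from the seed. Meunier and Regnault [7] combined it with an updated version of the classification in [3].

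More recently, Ivanov and Regnault [6] bounded the width and height of a *finite* directed terminal assembly linearly in $|T|$ and the seed size.

### What is new

The new contribution is the proof. Each earlier proof first obtains infinite periodic paths, by hypothesis or by a substantial separate theorem, and then classifies their interactions. Ours needs neither stage. It has three steps:

1. Blocking happens only at bounded graph distance (Lemma 2).
2. Hence there are finitely many "cones" up to translation, and they are nested in bounded steps (Lemmas 4 and 5).
3. Inclusion between cones defines a finite automaton that generates the assembly (Section 5).

No result on tile assembly is quoted. The only topological input is the Jordan curve theorem for a lattice polygon, which is used only in Lemma 2. The proof does not supply the explicit bounds or the finer classification found in the works above, which are not part of the theorem of [3].

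### Borrowed ideas

Step 2 of Lemma 2 is a version, for closed polygons, of the technique of following the rightmost of two superposed paths. This is "co-growth" in [4] and "right priority" in [8, 9]. Finiteness of cone types is an idea from group theory [1, 10]. An automaton describing the assembly, built differently, appears in [4]. Lemma 6 is classical [5, 11], and we include its proof.

## 2. The model and blocked pairs

Let $T$ be a finite set of tile types. A *pattern* is a partial function $\beta$ from $\mathbb Z^2$ to $T$. When comparing values of patterns, we treat "empty" as one more value. We write $\beta\sqsubseteq\gamma$ if $\gamma$ extends $\beta$, and we define the translate $\beta+v$ by $(\beta+v)(x)=\beta(x-v)$.

Tiles at adjacent points *bind* if their abutting glues are equal and have positive strength. This defines the *binding graph* of a pattern. A pattern is *connected* if its binding graph is.

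The seed $\sigma$ is a finite, nonempty, connected pattern. At temperature 1, a tile can attach at an empty point whenever it binds to at least one neighbour. A pattern is *producible* if it results from $\sigma$ by a finite or infinite sequence of attachments. It is *terminal* if no tile can attach to it. The system is *directed* if it has exactly one producible terminal pattern $\alpha$. A set $X$ then *weakly self-assembles* if $X=\alpha^{-1}(B)$ for some $B\subseteq T$.

Fix a directed system. Every connected pattern containing $\sigma$ is producible: attach its tiles in order of graph distance from the seed. It also extends to a maximal connected pattern, which is terminal. Therefore

$$\text{every connected pattern }\beta\text{ with }\sigma\sqsubseteq\beta\text{ satisfies }\beta\sqsubseteq\alpha. \tag{D}$$

Let $G$ be the binding graph of $\alpha$, with vertex set $V=\operatorname{dom}\alpha$ and graph distance $d$. Paths are finite and simple. A subset of $V$ is *connected* if it induces a connected subgraph of $G$. We write $|u|$ for the $\ell^1$ norm of a vector, so $|x-y|\le d(x,y)$.

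**Definition.** An ordered pair $(x,y)$ of adjacent lattice points, with $x\in V$, is *blocked* if some tile type $t\ne\alpha(y)$, placed at $y$, would bind to the tile at $x$.

**Lemma 1.**

(a) *If $(x,y)$ is blocked, then $y$ lies in every connected set $Q\subseteq V$ that contains $\operatorname{dom}\sigma$ and $x$. In particular, $y\in V$.*

(b) *Let $p_0,\dots,p_k$ be a path of $G$, let $q_i=p_i+v$, and suppose $\alpha(q_0)=\alpha(p_0)$. If $j+1$ is the first index with $\alpha(q_{j+1})\ne\alpha(p_{j+1})$, then $q_0,\dots,q_j$ is a path of $G$ and $(q_j,q_{j+1})$ is blocked.*

*Proof.* (a) If $y\notin Q$, add the tile $t$ at $y$ to $\alpha|_Q$. The resulting pattern contradicts (D).

(b) Binding is invariant under translation. So $q_0,\dots,q_j$ is a path, and $t=\alpha(p_{j+1})$ shows that the pair is blocked. ∎

## 3. Blocking is local

A blocked pair closes a loop, and on the side of the loop away from the seed nothing can obstruct growth. We superpose two such loops and grow along the boundary of their common free side.

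**Lemma 2.** *There is $R\ge1$ such that $d(x,y)\le R$ for every blocked pair $(x,y)$.*

*Proof.* Only finitely many blocked pairs have $y\in\operatorname{dom}\sigma$. So it suffices to consider those with $y\notin\operatorname{dom}\sigma$ and $d(x,y)>1$. Draw the edges of $G$ as unit segments, and call a closed unit square with lattice corners a *cell*. To each pair we attach three objects.

- $K$ is the component of $G-y$ that contains $\operatorname{dom}\sigma$. By Lemma 1(a), $x\notin K$.
- $L$ is the simple polygon formed by a chosen path of $G$ from $y$ to $x$ together with the segment $xy$. Its vertices other than $y$ are joined to $x$ in $G-y$, so $L$ is disjoint from $K$.
- Being connected, $K$ lies in one of the two components of $\mathbb R^2\setminus L$. The *free side* $A$ is the closure of the other. It is a union of cells, has boundary $L$, and is disjoint from $K$.

The free side has the following property.

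> $(*)$ If $P$ is a path of $G$ from $y$ to $w$, and $z\in A$ is a lattice neighbour of $w$ not on $P$, then $(w,z)$ is not blocked.

Indeed, $K\cup P$ is connected, contains $\operatorname{dom}\sigma$ and $w$, and misses $z$. So $(*)$ follows from Lemma 1(a).

Sort the pairs into finitely many classes according to three data: the tile type $\alpha(y)$, the vector $x-y$, and the side of the segment $xy$ on which $A$ lies. It suffices to bound $d$ on each infinite class. Fix one.

**Step 1.** *The class contains a pair $(x,y)$ for which only finitely many paths of $G$ from $y$ to $x$ lie in $A$.*

If some pair in the class has bounded $A$, take that pair. Otherwise, for every pair in the class, $K$ lies inside $L$ and is therefore finite. In that case take any pair $(x,y)$ in the class, and a finite connected set $Q$ containing $\operatorname{dom}\sigma$, $x$ and $y$. Since the class is infinite, it contains a pair $(x^*,y^*)$ with $y^*\notin Q$. The component $K^*$ of this pair contains $Q$. A path from $y$ to $x$ visits $y^*$ at most once, so it stays in the finite set $K^*\cup\{y^*\}$. This proves Step 1.

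Fix such a pair $(x,y)$, with its polygon $L$ and free side $A$. Every pair in the class has the form $(x-v,y-v)$.

**Step 2.** *For every pair $(x-v,y-v)$ in the class, some path from $y$ to $x$ lies in $A$ and is a path of both $G$ and $G+v$.*

The pattern $\alpha'=\alpha+v$ is the terminal pattern of the directed system with seed $\sigma+v$. Its binding graph is $G'=G+v$. Let $L'$ and $A'$ be the polygon and free side of $(x-v,y-v)$, translated by $v$. Then $(*)$ holds for $\alpha'$, $G'$ and $A'$. By the definition of the classes, $\alpha'(y)=\alpha(y)$, and $A$ and $A'$ lie on the same side of $xy$.

Colour the cells that lie in both $A$ and $A'$. Let $H$ be the graph of unit segments that separate a coloured cell from an uncoloured one. Then $H$ is contained both in $L\cup L'$ and in $A\cap A'$, and it contains $xy$. All its degrees are even, because the colour changes an even number of times around each lattice point. In a finite graph with even degrees, every edge lies on a cycle. So $H$ contains a path
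$$y=m_0,\ m_1,\ \dots,\ m_k=x$$
that does not use the segment $xy$.

We show by induction on $i$ that $m_0,\dots,m_i$ is a path of both $G$ and $G'$, on which $\alpha$ and $\alpha'$ agree. This holds for $i=0$. Suppose it holds for some $i<k$, and suppose that the segment $m_im_{i+1}$ lies on $L$. It is then an edge of $G$, so the tile $\alpha(m_{i+1})$ binds to $\alpha(m_i)=\alpha'(m_i)$. Since $m_{i+1}\in A'$, property $(*)$ says that $(m_i,m_{i+1})$ is not blocked in $\alpha'$. Hence $\alpha'(m_{i+1})=\alpha(m_{i+1})$, and the segment is also an edge of $G'$. If the segment lies on $L'$ instead, exchange the roles of $\alpha$ and $\alpha'$. This proves Step 2.

By Step 2, $d(x-v,y-v)$ is at most the greatest length of the finitely many paths in Step 1. This bound does not depend on $v$. ∎

## 4. Cones

We measure depth from the union of all copies of the seed, which lets us treat periodic and nonperiodic assemblies together. Put
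$$\Lambda=\{v\in\mathbb Z^2:\alpha+v=\alpha\},\qquad S=\operatorname{dom}\sigma+\Lambda,\qquad h(x)=d(x,S).$$
The set $\Lambda$ is a subgroup of $\mathbb Z^2$, possibly $\{0\}$. The *cone* of $y\in V$ is
$$C(y)=\{x\in V:\text{every path of }G\text{ from }x\text{ to }S\text{ contains }y\}.$$
It contains $y$. Two properties follow directly from the definition.

- **(C1)** If $x\in C(y)$ and a path from $x$ to $x'$ avoids $y$, then $x'\in C(y)$.
- **(C2)** If $x\in C(y)$ and $x\ne y$, then $C(x)\subseteq C(y)$ and $h(x)>h(y)$.

**Lemma 3.**

(a) *If $\sigma+v\sqsubseteq\alpha$, then $v\in\Lambda$.*

(b) *If $(w,z)$ is blocked, then $z\in S$ or $w\in C(z)$.*

*Proof.* (a) The pattern $\alpha-v$ is connected, contains $\sigma$, and is terminal. By directedness it equals $\alpha$.

(b) Suppose neither holds. Then a path avoiding $z$ joins $w$ to $\operatorname{dom}\sigma+\lambda$ for some $\lambda\in\Lambda$. The union of this path with $\operatorname{dom}\sigma+\lambda$ is connected and misses $z$. Translating by $-\lambda$ preserves $\alpha$, so this contradicts Lemma 1(a) for the blocked pair $(w-\lambda,z-\lambda)$. ∎

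Let $\Gamma_y=\alpha|_{C(y)}-y$ be the pattern on the cone of $y$, translated so that $y$ is at the origin.

**Lemma 4.** *There are only finitely many distinct patterns $\Gamma_y$.*

*Proof.* Define the *view* from $y$ to consist of

- the values $\alpha(y+u)$ for $|u|\le R$, and
- the set of unit vectors $u$ with $y+u\in C(y)$.

There are finitely many views. Suppose that $y$ and $y'=y+v$ have the same view. By symmetry, it suffices to show $\Gamma_y\sqsubseteq\Gamma_{y'}$. The two patterns agree at the origin.

Let $x\in C(y)\setminus\{y\}$. Take a path $y=p_0,\dots,p_k=x$ of $G$ and put $q_i=p_i+v$. By (C1), $p_1\in C(y)$. Since the views agree, $q_1\in C(y')$. If $\alpha(q_i)=\alpha(p_i)$ for all $i$, then $q_0,\dots,q_k$ is a path of $G$. In that case $x+v\in C(y')$ by (C1), and $\alpha(x+v)=\alpha(x)$, as required.

Otherwise, Lemma 1(b) gives a path $q_0,\dots,q_j$ of $G$ and a blocked pair $(w,z)=(q_j,q_{j+1})$ with $\alpha(z)\ne\alpha(z-v)$. Here $j\ge1$ because the views agree, and $w\in C(y')$ by (C1).

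We claim that $z\notin C(y')$. By Lemma 3(b), either $z\in S$ or $w\in C(z)$. In the second case (C1) gives $y'\in C(z)$, because the path $q_0,\dots,q_j$ avoids $z$. In both cases $h(z)\le h(y')$. Since $z\ne y'$, the claim follows from (C2).

By (C1), every path from $w$ to $z$ therefore passes through $y'$. Lemma 2 now gives
$$|z-y'|\le d(y',z)\le d(w,z)\le R.$$
Since the views agree, $\alpha(z)=\alpha(z-v)$, a contradiction. ∎

**Lemma 5.** *There is $N$ such that, for every $x\in V$, either $h(x)\le N$, or $x\in C(z)$ for some $z\ne x$ with $d(x,z)\le N$.*

*Proof.* Choose a finite connected set $F\subseteq V$ that contains $\operatorname{dom}\sigma$ and an occurrence of every tile type used in $\alpha$. Put $N=|F|+R$. Given $x$, choose $v$ such that $x-v\in F$ and $\alpha(x-v)=\alpha(x)$.

If $\alpha(f+v)=\alpha(f)$ for all $f\in F$, then $v\in\Lambda$ by Lemma 3(a). Hence $h(x)=h(x-v)\le|F|$.

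Otherwise, apply Lemma 1(b) to a path in $F$ from $x-v$ to a point $f$ with $\alpha(f+v)\ne\alpha(f)$. This gives a blocked pair $(w,z)$ and a path from $x$ to $w$ that avoids $z$ and has length less than $|F|$. So $z\ne x$, and $d(x,z)\le N$ by Lemma 2. If $z\in S$, then $h(x)\le N$. If not, then $w\in C(z)$ by Lemma 3(b), and $x\in C(z)$ by (C1). ∎

## 5. Proof of the theorem

Every subgroup of $\mathbb Z^2$ is finitely generated. So we can choose
$$M\ge N+\max\{|s|:s\in\operatorname{dom}\sigma\}$$
large enough that every element of $\Lambda$ is a sum of elements of $\Lambda$ of norm at most $M$.

Define a directed multigraph whose nodes are $\alpha$ and the patterns $\Gamma_y$. For nodes $\beta,\gamma$ and $u\in\mathbb Z^2$, include an arc of *weight* $u$,
$$\beta\xrightarrow{\ u\ }\gamma,\qquad\text{whenever }|u|\le M\text{ and }\gamma+u\sqsubseteq\beta .$$
This graph is finite by Lemma 4. The weight of a walk is the sum of the weights of its arcs.

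**Claim.** *For $t\in T$, we have $\alpha(x)=t$ if and only if some walk of weight $x$ leads from $\alpha$ to a node $\gamma$ with $\gamma(0)=t$.*

*Proof.* Given such a walk, transitivity of $\sqsubseteq$ gives $\gamma+x\sqsubseteq\alpha$. So $\alpha(x)=\gamma(0)=t$.

For the converse, note that $\Gamma_x(0)=\alpha(x)$. So it suffices to find, for each $x\in V$, a walk of weight $x$ from $\alpha$ to $\Gamma_x$. We use induction on $h(x)$.

If $h(x)\le N$, then $x=\lambda+b$ with $\lambda\in\Lambda$ and $|b|\le M$. Follow loops at $\alpha$ of total weight $\lambda$. Then take the arc of weight $b$ to $\Gamma_x$, which exists because
$$\Gamma_x+b=\alpha|_{C(x)}-\lambda\sqsubseteq\alpha-\lambda=\alpha .$$

If $h(x)>N$, take $z$ from Lemma 5. By (C2), $h(z)<h(x)$ and $\Gamma_x+(x-z)\sqsubseteq\Gamma_z$. Also $|x-z|\le M$. So the walk for $z$ extends by an arc of weight $x-z$ to $\Gamma_x$. ∎

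Thus $X=\alpha^{-1}(B)$ is the set of weights of walks from $\alpha$ to the finitely many nodes $\gamma$ with $\gamma(0)\in B$. The following classical fact completes the proof of the theorem.

**Lemma 6** (Parikh [11]; Ginsburg and Spanier [5]). *In a finite directed multigraph with arc weights in $\mathbb Z^2$, the weights of the walks from one given node to another form a finite union of semi-doubly periodic sets.*

*Proof.* Let there be $n$ nodes. In a walk with more than $n^2$ arcs, the first visits to the nodes cut the walk into at most $n$ pieces. One piece has more than $n$ arcs. Its first $n$ arcs contain a nonempty closed walk, which can be deleted without changing the set of visited nodes. Conversely, a closed walk based at a visited node can always be inserted.

The set of weights is therefore a finite union of sets
$$b+\mathbb Nu_1+\dots+\mathbb Nu_k .$$
Here $b$ is the weight of a walk $W$ between the given nodes with at most $n^2$ arcs, and the $u_i$ are the weights of the closed walks with at most $n$ arcs based at nodes of $W$.

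If $k\ge3$, there is an integer relation $\sum c_iu_i=0$ with some $c_i>0$. Given an element $b+\sum a_iu_i$, subtract $(c_i)$ from $(a_i)$ for as long as all coefficients stay nonnegative. This does not change the element, and it ends with $0\le a_i<c_i$ for some $i$. So the set is the union of the finitely many sets
$$b+ju_i+\sum_{l\ne i}\mathbb Nu_l\qquad(1\le i\le k,\ \ 0\le j<c_i),$$
each of which has $k-1$ generators. Repeat until at most two generators remain, and pad with zero vectors if necessary. ∎

**Remark.** Apart from Lemma 2, the argument works in $\mathbb Z^m$ for every $m$, with $m$ generators in place of two. Some use of planarity is unavoidable, because directed temperature-1 systems in three dimensions can simulate Turing machines [2].
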